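# Continuity of the inverse in groups homeomorphic to products

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Baire paratopological group homeomorphic to a product of arbitrarily many pseudocompact spaces, $\Sigma$-spaces and $p$-spaces is a topological group. The same holds for semitopological groups with feebly continuous multiplication. If each factor is countably compact, Čech-complete, or separable and pseudocompact, then separate continuity suffices. On the other hand, a product of two countably compact spaces need not be $\Delta$-Baire, and a weakly pseudocompact paratopological group need not be topological.

*Key words:* paratopological group, semitopological group, product space, pseudocompact space, $\Delta$-Baire space.

A group with a topology is *semitopological* if its multiplication is separately continuous, and *paratopological* if it is jointly continuous. The multiplication is *feebly continuous* if every nonempty open set contains a product $AB$ of two nonempty open sets. The search for topological conditions that make such groups topological goes back to Montgomery [1] and Ellis [2].

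Reznichenko [3] introduced $\Delta$-Baire spaces and proved that $\Delta$-Baire paratopological groups are topological. Moors [4] extended this to semitopological groups with feebly continuous multiplication, and the method was developed further in [5–7]. Theorem 3 of [3] shows that Baire spaces in a class $\mathcal P_b$ are $\Delta$-Baire. This class contains the pseudocompact spaces, $\Sigma$-spaces and $p$-spaces. For products, that theorem allows any number of factors from a smaller class $\mathcal P_k$, but only one general factor from $\mathcal P_b$.

Our main result, Theorem 3, removes this restriction. Example 1 shows that this cannot be done by proving that all such products are $\Delta$-Baire. Theorem 4 treats semitopological groups with no further assumption on the multiplication. It contains the known theorems on countably compact groups [8, 9], groups homeomorphic to products of Čech-complete spaces [10], and separable feebly compact groups [11]. Examples 2 and 3 rule out two further extensions.

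All spaces are nonempty and regular, neighborhoods are open, and $e$ is the identity of a group. A sequence of sets $(W_n)$ *accumulates* at $x$ if every neighborhood of $x$ meets $W_n$ for infinitely many $n$. A space is *feebly compact* if every sequence of nonempty open sets accumulates somewhere. For Tychonoff spaces this is pseudocompactness.

For $P\subset Y\times Y$ and $A\subset Y$, put $P(A)=\{y:(x,y)\in P\text{ for some }x\in A\}$. The set $P$ is a *semineighborhood of the diagonal* if $P(\{x\})$ is a neighborhood of $x$ for each $x$. The space $Y$ is *$\Delta$-Baire* [3] if for each such $P$ there is a nonempty open $W$ with $W\times W\subset\overline P$. Equivalently, $W\subset\overline{P(A)}$ for every nonempty open $A\subset W$.

**Definition.** A space $Y$ is *weakly $\Delta$-Baire* if for every sequence $(P_n)$ of semineighborhoods of the diagonal there are $m\ge0$ and a nonempty open set $W$ such that
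$$W\subset\overline{P_0(P_1(\cdots P_m(A)\cdots))}$$
for every nonempty open $A\subset W$.

The idea of composing semineighborhoods is taken from [6, 7], and Theorem 1 below is a simple variation on [3, Theorem 1]. Suppose that an open subspace $Y$ of a semitopological group is weakly $\Delta$-Baire, and let $V_n$ be neighborhoods of $e$. Applying the definition to $P_n=\{(g,h)\in Y\times Y:h\in gV_n\}$, we obtain $m$ and $W$ such that
$$W\subset\overline{AV_m\cdots V_0}\quad\text{for every nonempty open }A\subset W.\tag{1}$$
If $Y$ is $\Delta$-Baire, we can take $m=0$.

**Theorem 1.** *Every weakly $\Delta$-Baire paratopological group is a topological group.*

**Proof.** Given a neighborhood $U$ of $e$, choose $V_n$ with $\overline{V_0^2}\subset U$ and $V_{n+1}^2\subset V_n$. Take $m$ and $W$ as in (1). For $w\in W$, the choice $A=W\cap wV_m$ gives $W\subset w\overline{V_0^2}\subset wU$. So $U$ contains the symmetric neighborhood $W^{-1}W$ of $e$, and inversion is continuous. ∎

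**Proposition 1.** *Let $G$ be a semitopological group with feebly continuous multiplication, and let $Y\subset G$ be nonempty and open.*

*(a) If $Y$ is weakly $\Delta$-Baire, then for every nonempty open $U\subset G$ there are a nonempty open $U'\subset U$ and a neighborhood $N$ of $e$ with $U'N^{-1}N\subset U$.*

*(b) If $Y$ is $\Delta$-Baire, then $G$ is a topological group.*

Part (b) is essentially [4, Theorem 1]. We include its short proof.

**Proof.** (a) Since $AB=(Ab)(b^{-1}B)$, the second factor in the definition of feeble continuity can be taken to contain $e$. Choose nonempty open sets $U_n$ and neighborhoods $V_n$ of $e$ with $\overline{U_0}\subset U$ and $U_{n+1}V_n\subset U_n$. Take $m$ and $W$ as in (1). For $u\in U_{m+1}$ and $w\in W$, the choice $A=W\cap wu^{-1}U_{m+1}$ gives $uw^{-1}W\subset\overline{U_0}$. Thus $U_{m+1}W^{-1}W\subset U$. Put $U'=U_{m+1}$ and $N=w^{-1}W$ for any $w\in W$.

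(b) Let $V_0$ be a neighborhood of $e$, and take $W$ as in (1) with $m=0$. Suppose that the open set $O=W^{-1}W\setminus\overline{V_0}$ is nonempty. By (a), $uN^{-1}N\subset O$ for some $u\in O$ and some neighborhood $N$ of $e$. Write $u=w^{-1}w'$ with $w,w'\in W$. The open sets $A=W\cap w'Nu^{-1}$ and $B=W\cap w'N$ are nonempty, and $A^{-1}B\subset O$. Hence $B\cap AV_0=\emptyset$, contrary to (1).

Therefore $W^{-1}W\subset\overline{V_0}$. A left translation of $W$ does not change $W^{-1}W$, so we may assume $e\in W$. By regularity, $(g,h)\mapsto g^{-1}h$ is continuous at $(e,e)$, and $G$ is topological. ∎

**The game and the class $\mathcal P_b$** [3]. Players $\alpha$ and $\beta$ play on a space $X$, starting from $U_{-1}=X$. In round $n\ge0$, player $\beta$ names nonempty open sets $V_n,W_n\subset U_{n-1}$, and $\alpha$ answers with a nonempty open $U_n\subset V_n$. We write $X\in\mathcal P_b$ if $\alpha$ has a strategy ensuring that either $\bigcap_nU_n=\emptyset$ or $(W_n)$ accumulates somewhere. Feebly compact spaces clearly belong to $\mathcal P_b$. So do $\Sigma$-spaces and $p$-spaces [3, Theorem 3].

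Omitting the sets $W_n$ gives the Banach–Mazur game. We use the classical fact that on a Baire space no strategy of $\beta$ in that game forces $\bigcap_nU_n=\emptyset$ (see [12]).

**Lemma 1.** *If $X\in\mathcal P_b$, then $\alpha$ has a strategy ensuring that either $\bigcap_nU_n=\emptyset$ or every subsequence of $(W_n)$ accumulates somewhere.*

**Proof.** Let $t$ be a strategy witnessing $X\in\mathcal P_b$. Before round $n$, player $\alpha$ keeps a partial play $p_s$ following $t$ for every $s\subset\{0,\dots,n-1\}$. The second sets named by $\beta$ in $p_s$ are the $W_i$ with $i\in s$, and all answers in $p_s$ contain $U_{n-1}$. The play $p_\emptyset$ is empty.

List these sets as $s_1,\dots,s_r$ and put $T_0=V_n$. For $j=1,\dots,r$, obtain $p_{s_j\cup\{n\}}$ by extending $p_{s_j}$ with the legal move $(T_{j-1},W_n)$ and the answer $T_j$ prescribed by $t$. Then play $U_n=T_r$.

For an infinite $M\subset\omega$, the plays indexed by the initial segments of $M$ form a play following $t$. All its answers contain $\bigcap_nU_n$. If this intersection is nonempty, $(W_n)_{n\in M}$ therefore accumulates. ∎

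To cover subspaces of products as well, we use the following notion.

**Definition.** A dense subspace $Y$ of $X$ is *thick* if there are dense open sets $D_n\subset X$ with the following property. Whenever open sets $U_n,W_n\subset X$ satisfy $\overline{U_n}\subset U_{n-1}\cap D_n$ and $W_n\subset U_{n-1}$ for $n\ge0$, where $U_{-1}=X$, and $(W_n)$ accumulates in $X$, it accumulates at a point of $Y$.

All accumulation points of such a sequence lie in $\bigcap_nU_n\subset\bigcap_nD_n$. Hence dense subspaces with meager complement are thick, including $X$ itself and its dense $G_\delta$-subspaces. The $C$-dense subspaces of [3] are also thick. In the Tychonoff case these are the dense $C$-embedded subspaces.

A *box* in $X=\prod_{a\in I}X_a$ is a product $V=\prod_aV^a$ of nonempty open *sides* $V^a\subset X_a$ for which $\operatorname{supp}V=\{a:V^a\ne X_a\}$ is finite. Let $V[a,S]$ denote the box obtained by replacing $V^a$ with $S$.

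**The game with boxes.** A box $U_{-1}$ is given, and $F_{-1}=\emptyset$. In round $n$, player $\beta$ names a box $V_n\subset U_{n-1}$, a finite set $F_n$ with $F_{n-1}\subset F_n\subset I$, and nonempty open sets $S_n^a\subset U_{n-1}^a$ for $a\in F_n$. Player $\alpha$ answers with a box $U_n\subset V_n$.

**Lemma 2.** *Let $Y$ be a thick Baire subspace of $X=\prod_{a\in I}X_a$, where all $X_a\in\mathcal P_b$. For every strategy of $\beta$ in the game with boxes there is a play following it such that*

*(a) $E=Y\cap\bigcap_nV_n$ is nonempty;*

*(b) for each $a\in\bigcup_nF_n$, every subsequence of $(V_n[a,S_n^a])_n$ accumulates at a point of $E$.*

The sequence in (b) starts at the first $n$ with $a\in F_n$.

**Proof.** From that round on, run on $X_a$ a strategy $t_a$ given by Lemma 1. We define a strategy of $\beta$ in the Banach–Mazur game on $Y$.

Given the move of $\beta$ in round $n$ of the game with boxes, replace each side $V_n^a$, $a\in F_n$, with the answer of $t_a$ to $(V_n^a,S_n^a)$. This gives a box $V_n'\subset V_n$, and $\beta$ plays $V_n'\cap Y$. When the opponent answers with $O_n$, choose a box $U_n$ with
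$$\overline{U_n}\subset V_n'\cap D_n,\qquad U_n\cap Y\subset O_n,$$
and use it as the answer in the game with boxes. Since $Y$ is Baire, some resulting play satisfies (a).

Fix $y\in E$ and $a\in\bigcup_nF_n$. All answers of $t_a$ contain $y_a$, so any subsequence $(S^a_{n_k})_k$ accumulates at some $z\in X_a$. The boxes $V_{n_k}[a,S^a_{n_k}]$ then accumulate at the point obtained from $y$ by replacing $y_a$ with $z$. The $k$th of these boxes lies in $U_{k-1}$. By thickness they accumulate at a point of $Y$, and this point belongs to $Y\cap\bigcap_nU_n=E$. ∎

Let $P$ be a semineighborhood of the diagonal of a dense subspace $Y\subset X$. Call a pair of boxes $(V,W)$ *$P$-separated* if $P(V\cap Y)\cap W=\emptyset$. As in the proof of [3, Theorem 2], we observe:

$(*)$ *If all pairs $(V_n,W_n)$ are $P$-separated, then $(W_n)$ does not accumulate at any point $y\in Y\cap\bigcap_nV_n$.*

Indeed, an open subset of $X$ whose trace on $Y$ is $P(\{y\})$ misses every $W_n$, because $Y$ is dense.

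**Theorem 2.** *Every thick Baire subspace $Y$ of a product of spaces from $\mathcal P_b$ is weakly $\Delta$-Baire.*

**Proof.** Let $P$ be a semineighborhood of the diagonal of $Y$ and let $J\subset I$. Call a box *$(P,J)$-linked* if it contains no $P$-separated pair of boxes whose sides agree outside $J$. This property passes to smaller boxes.

*Step 1. For each $a\in I$, every box contains a $(P,\{a\})$-linked box.*

Otherwise, start the game from a box where this fails. Player $\beta$ can always take $F_n=\{a\}$ and make the pair $(V_n,V_n[a,S_n^a])$ $P$-separated. Lemma 2 then contradicts $(*)$.

*Step 2. There are a finite $F\subset I$ and a $(P,I\setminus F)$-linked box.*

Otherwise, $\beta$ can always take $F_n=\emptyset$ and choose a $P$-separated pair $(V_n,W_n)$ inside $U_{n-1}$ whose sides agree on $\bigcup_{k<n}\operatorname{supp}W_k$. Take a play from Lemma 2 and $y\in E$. If $a\in\operatorname{supp}W_k$, then $y_a\in V_n^a=W_n^a$ for all $n>k$. If $a$ lies in none of these supports, then $W_n^a=X_a$ for all $n$. So every box containing $y$ meets all but finitely many $W_n$, contrary to $(*)$.

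*Step 3. Let $W$ be $(P,J)$-linked and let $B\subset W$ be a box. Let $B_J$ be the box with the sides of $W$ on $J$ and those of $B$ elsewhere. If an open set $O\subset Y$ meets every box in $B$, then the open set $P(O)$ meets every box in $B_J$.*

Let $B'\subset B_J$ be a box. The box with the sides of $B$ on $J$ and those of $B'$ elsewhere lies in $B$. It therefore contains a box $C$ with $C\cap Y\subset O$. Let $C'\subset B'$ have the sides of $B'$ on $J$ and those of $C$ elsewhere. The pair $(C,C')$ is not $P$-separated, so $P(O)$ meets $B'$.

Now let $(P_n)$ be given. Step 2 for $P_0$ yields a set $F=\{a_1,\dots,a_m\}$ and a $(P_0,I\setminus F)$-linked box. By Step 1, shrink it to a box $W$ that is also $(P_i,\{a_i\})$-linked for $1\le i\le m$.

Every nonempty open $A\subset W\cap Y$ contains the trace of a box $B\subset W$. Apply Step 3 successively to $P_m,\dots,P_1,P_0$. This replaces all sides of $B$ with those of $W$. Hence the closure of $P_0(P_1(\cdots P_m(A)\cdots))$ contains $W\cap Y$. ∎

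Theorems 1 and 2 already settle the case of a paratopological group homeomorphic to such a space. For feebly continuous multiplication we need one more idea: translations move the different accumulation points in Lemma 2 to a single point.

**Theorem 3.** *Let $G$ be a semitopological group with feebly continuous multiplication. Suppose that a nonempty open subspace $Y$ of $G$ is homeomorphic to a thick Baire subspace of a product of any family of spaces from $\mathcal P_b$. Then $G$ is a topological group.*

*In particular, a Baire paratopological group is topological if it is homeomorphic to a product of feebly compact spaces, $\Sigma$-spaces and $p$-spaces, or to a dense $G_\delta$-subspace or a $C$-dense subspace of such a product.*

**Proof.** Identify $Y$ with its copy in the product. By Theorem 2, the conclusion of Proposition 1(a) holds in $G$. By Proposition 1(b), it suffices to show that $Y$ is $\Delta$-Baire. If it is not, there is a semineighborhood $P$ such that every box contains a $P$-separated pair.

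We define a strategy of $\beta$. In round $n$, choose a $P$-separated pair $(V,W_n)$ inside $U_{n-1}$ and put $F_n=\bigcup_{k<n}\operatorname{supp}W_k$. Treat the indices $a\in F_n$ one after another. For the current $a$, Proposition 1(a) gives a box $C\subset V[a,W_n^a]$ and a neighborhood $N_a$ of $e$ with
$$(C\cap Y)N_a^{-1}N_a\subset V[a,W_n^a]\cap Y.$$
Put $S_n^a=C^a$ and replace $V$ with the smaller box $C[a,V^a]$. From then on, $V[a,S_n^a]\subset C$.

After all these steps, pick $g\in V\cap Y$ and a box $V_n\subset V$ with $V_n\cap Y\subset gN_a$ for all $a\in F_n$. The pair $(V_n,W_n)$ is $P$-separated. Moreover, for $a\in F_n$ and $x,y\in V_n\cap Y$,
$$(V_n[a,S_n^a]\cap Y)\,x^{-1}y\subset\{z\in Y:z_a\in W_n^a\}.\tag{2}$$

Take a play from Lemma 2 and fix $y\in E$. We claim that, for each $a\in I$, every neighborhood $O$ of $y_a$ meets all but finitely many $W_n^a$. This is clear if $a\notin\bigcup_nF_n$.

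Otherwise, suppose that $a\in F_n$ and $O\cap W_n^a=\emptyset$ for all $n$ in an infinite set $M$. The sets $V_n[a,S_n^a]\cap Y$, $n\in M$, accumulate at some $x\in E$. Their right translates by $x^{-1}y$ therefore accumulate at $y$. By (2), these translates all miss the neighborhood $\{z\in Y:z_a\in O\}$ of $y$. This contradiction proves the claim.

A box has finite support, so every box containing $y$ meets all but finitely many $W_n$. This contradicts $(*)$. ∎

The Baire property is needed, as the rational Sorgenfrey line shows. Feeble continuity is also needed, since Korovin [13] constructed a pseudocompact semitopological group that is not topological. We next describe products for which feeble continuity is automatic.

**Definition.** A space is *strongly countably complete* if it has open covers $\gamma_n$, $n\in\omega$, with the following property: every decreasing sequence of nonempty closed sets $K_n$, with $K_n$ contained in a member of $\gamma_n$, has nonempty intersection. Let $\mathcal C$ consist of the separable feebly compact spaces (*type I*) and the strongly countably complete spaces (*type II*).

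Countably compact spaces and Čech-complete spaces are of type II. We fix a type for each space $X\in\mathcal C$, and put $\gamma_n=\{X\}$ for type I. Call a set *$n$-small* if its closure lies in a member of each of $\gamma_0,\dots,\gamma_n$. Every point has a base of $n$-small neighborhoods. The definitions give two facts.

(C1) In either type, a decreasing sequence of nonempty open sets $U_n$ has nonempty intersection if, for all large $n$, the set $U_n$ is $n$-small and $\overline{U_n}\subset U_{n-1}$.

(C2) In type II, if the sets $U_n$ decrease and $U_n$ is $n$-small, then every sequence of points $x_n\in U_n$ has a cluster point.

By (C2), $\mathcal C\subset\mathcal P_b$: player $\alpha$ chooses $n$-small sets. When constructing decreasing boxes in a product of spaces from $\mathcal C$, we may shrink the proper sides at each step so that (C1) applies. This does not change the supports, and it makes the intersection nonempty. *We do this in all the constructions below.* In particular, such products are Baire.

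A map $f$ is *quasicontinuous* if, whenever $A$ and $U$ are open and $f(A)$ meets $U$, some nonempty open $A'\subset A$ satisfies $f(A')\subset U$. The next proof uses two known arguments inductively: the separability argument of [11] and the double limit argument of [9, 14]. For real-valued functions on finite products of countably compact spaces, see also [15].

**Lemma 3.** *If $T_1,\dots,T_r\in\mathcal C$ and $f:T_1\times\dots\times T_r\to Z$ is continuous in each variable, then $f$ is quasicontinuous.*

**Proof.** List the factors of type I first, and write the product as $T\times K$ with $K=T_r$. We prove the following stronger statement by induction on $r$.

*If $A\subset T$ and $U\subset Z$ are open and $f(A\times\{k_*\})$ meets $U$, then $f(A'\times O)\subset U$ for some nonempty open $A'\subset A$ and some neighborhood $O$ of $k_*$.*

For $r=1$ this is continuity. Let $r>1$. By induction, each $f(\cdot,k)$ is quasicontinuous. After shrinking $A$, we can therefore choose open sets $U_0,U_1$ with
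$$f(A\times\{k_*\})\subset U_0,\qquad\overline{U_0}\subset U_1,\qquad\overline{U_1}\subset U.$$
Suppose the statement fails. Then quasicontinuity of the maps $f(\cdot,k)$ gives:

$(**)$ For every nonempty open $A'\subset A$ and every neighborhood $O$ of $k_*$, there are $k\in O$ and a nonempty open $A''\subset A'$ with $f(A''\times\{k\})\cap\overline{U_1}=\emptyset$.

*Case 1: $T_{r-1}$ is of type I.* Then $T$ is separable and Baire. Let $\{d_n:n\in\omega\}$ be dense in $A$. Choose decreasing $n$-small neighborhoods $O_n$ of $k_*$ with $f(\{d_n\}\times O_n)\subset U_0$. By $(**)$ and the Baire property, there is $t\in A$ for which all the open sets $\{k\in O_n:f(t,k)\notin\overline{U_1}\}$ are nonempty.

Whichever type $K$ has, these sets accumulate at some $k$, and $f(t,k)\notin U_1$. But $k\in\bigcap_n\overline{O_n}$, so $f(d_n,k)\in\overline{U_0}$ for all $n$. Quasicontinuity of $f(\cdot,k)$ gives $f(t,k)\in\overline{U_0}$, a contradiction.

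*Case 2: $T_{r-1}$ and $K$ are of type II.* Write $T=T'\times T_{r-1}$. Start with a box $B_{-1}\times C_{-1}\subset A$ and with $O_{-1}=K$. At step $n$, pick $c_n\in C_{n-1}$. The induction hypothesis for $f(\cdot,c_n,\cdot)$ gives a box $B'\subset B_{n-1}$ and an $n$-small neighborhood $O_n\subset O_{n-1}$ of $k_*$ with
$$f(B'\times\{c_n\}\times O_n)\subset U_0.$$
By $(**)$, choose $k_n\in O_n$ and a box $B_n\times C_n\subset B'\times C_{n-1}$ such that $C_n$ is $n$-small and
$$f(B_n\times C_n\times\{k_n\})\cap U_1=\emptyset.$$

Take $b\in\bigcap_nB_n$, and let $c$ and $k$ be cluster points of $(c_n)$ and $(k_n)$. For $j\le n$ we have $f(b,c_j,k_n)\in U_0$. Passing to cluster points first in $n$ and then in $j$ gives $f(b,c,k)\in\overline{U_0}$. For $j>n$ we have $f(b,c_j,k_n)\notin U_1$. The opposite order gives $f(b,c,k)\notin U_1$, a contradiction. ∎

For points $x,w$ of a product $X$ and a finite set $F$ of indices, let $x_Fw$ agree with $x$ on $F$ and with $w$ elsewhere. Call $\{x_Fw:x\in X\}$ a *finite face* of $X$.

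**Lemma 4.** *Let $S$ and $X$ be products of spaces from $\mathcal C$. Suppose that $f:S\times X\to Z$ is continuous in the second variable, and that its restriction to $S\times\Phi$ is quasicontinuous for every finite face $\Phi$ of $X$. Then $f$ is quasicontinuous.*

**Proof.** Otherwise there are a box $A\times B$, a point $(s_0,z)$ in it, and open sets $U_0,U_1$ with $f(s_0,z)\in U_0$ and $\overline{U_0}\subset U_1$, such that no box inside $A\times B$ is mapped into $\overline{U_1}$.

We construct decreasing boxes $A_n\times B_n\subset A\times B$, increasing finite sets $F_n\supset\operatorname{supp}B_n$, and points $w_n$ agreeing with $z$ outside $F_{n+1}$, such that
$$f(s,x_{F_n}z)\in U_0\quad\text{for }(s,x)\in A_n\times B_n,\tag{3}$$
$$f(s,x_{F_n}w_n)\notin\overline{U_1}\quad\text{for }(s,x)\in A_{n+1}\times B_{n+1}.\tag{4}$$
To start, put $F_0=\operatorname{supp}B$ and use quasicontinuity for the face given by $F_0$ and $z$.

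Given $A_n\times B_n$, choose $(s,w_n)$ in it with $f(s,w_n)\notin\overline{U_1}$. By continuity in the second variable, we may assume that $w_n$ agrees with $z$ outside a finite set $F_{n+1}\supset F_n$. The face given by $F_n$ and $w_n$ yields a box $A'\times B'\subset A_n\times B_n$, with $\operatorname{supp}B'\subset F_n$, on which the relation in (4) holds.

For $(s,x)\in A'\times B'$, the point $x_{F_n}z$ lies both in $B'$ and in the face given by $F_{n+1}$ and $z$. Also $f(s,x_{F_n}z)\in U_0$ by (3). Quasicontinuity for this face yields the required box $A_{n+1}\times B_{n+1}\subset A'\times B'$.

Take $(s,x)\in\bigcap_n(A_n\times B_n)$ with $x$ equal to $z$ outside $\bigcup_nF_n$. Both $x_{F_n}z$ and $x_{F_n}w_n$ converge to $x$. By (3) and (4), $f(s,x)\in\overline{U_0}\setminus U_1=\emptyset$, a contradiction. ∎

**Theorem 4.** *Let $G$ be a semitopological group. Suppose that a nonempty open subspace $Y$ of $G$ is homeomorphic to a product in which each factor is either strongly countably complete, or separable and feebly compact. Then $G$ is a topological group. In particular, every semitopological group homeomorphic to a product of countably compact spaces is topological.*

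**Proof.** Let $f:Y\times Y\to G$ be the multiplication. By Lemma 3, it is quasicontinuous on $\Psi\times\Phi$ for all finite faces $\Psi,\Phi$ of $Y$. Lemma 4, with the variables interchanged, shows that it is quasicontinuous on each $Y\times\Phi$. A second application shows that $f$ is quasicontinuous.

Given a nonempty open $U\subset G$, choose $g$ such that $gU$ meets $YY$. There are nonempty open sets $A,B$ with $AB\subset gU$, so $(g^{-1}A)B\subset U$. Thus the multiplication of $G$ is feebly continuous. Since $Y$ is a Baire product of spaces from $\mathcal P_b$, Theorem 3 applies. ∎

We finish with the limits of these results. First, the word "weakly" cannot be removed from Theorem 2.

**Example 1.** *There are countably compact Tychonoff spaces $X_1,X_2$ whose product is not $\Delta$-Baire.*

Let $K$ be the Stone space of the algebra of regular open subsets of $2^\omega$. Write $R^*$ for the clopen subset of $K$ determined by $R$, and $[s]$ for the cylinder determined by a finite binary word $s$. Let $\pi:K\to2^\omega$ be the natural continuous map, so that $\pi^{-1}([s])=[s]^*$.

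For $b\in2^\omega$, let $A_n(b)$ be the set of sequences that first differ from $b$ at place $n\ge0$. These cylinders are disjoint and their union is dense. Hence
$$M\mapsto R_b(M)=\operatorname{Int}\overline{\textstyle\bigcup_{n\in M}A_n(b)}\qquad(M\subset\omega)$$
is an embedding of Boolean algebras. Its dual is the continuous surjection $p_b:K\to\beta\omega$ given by $p_b(x)=\{M:R_b(M)\in x\}$. Note that $p_b(x)\in\omega$ if and only if $\pi(x)\ne b$.

By Novák's construction [16, Example 3.10.19], there are disjoint sets $E_1,E_2\subset\beta\omega\setminus\omega$ such that both spaces $\omega\cup E_i$ are countably compact. Put
$$X_i=\{x\in K:p_{\pi(x)}(x)\in E_i\}.$$
Each $p_b$ is onto, so $\pi(X_i)=2^\omega$. Thus the sets $[s]^*\cap X_i$ are nonempty, and every nonempty open subset of $X_i$ contains one of them.

To see that $X_i$ is countably compact, take a sequence $(x_j)$ in it. We may assume that $\pi(x_j)\to b$. All $x_j$ lie in $p_b^{-1}(\omega\cup E_i)$, which is countably compact as a perfect preimage of a countably compact space. A cluster point $x$ of $(x_j)$ in this set satisfies $\pi(x)=b$. Hence $p_b(x)\in E_i$ and $x\in X_i$.

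For $(x_1,x_2)\in X_1\times X_2$, put $b_i=\pi(x_i)$. Since $E_1\cap E_2=\emptyset$, we can choose $M\in p_{b_1}(x_1)\setminus p_{b_2}(x_2)$. Assign to $(x_1,x_2)$ its neighborhood
$$\bigl(R_{b_1}(M)^*\times R_{b_2}(\omega\setminus M)^*\bigr)\cap(X_1\times X_2).$$
This defines a semineighborhood $P$ of the diagonal.

Every nonempty open $W\subset X_1\times X_2$ contains the trace of $[s]^*\times[t]^*$ for some words $s,t$ of the same length $n$. Let $A$ and $B$ be the traces of $[s0]^*\times[t0]^*$ and $[s1]^*\times[t1]^*$. For a point of $A$ we have $A_n(b_1)=[s1]$ and $A_n(b_2)=[t1]$. Its assigned neighborhood misses $B$, since $n$ cannot belong to both $M$ and $\omega\setminus M$. So $P(A)\cap B=\emptyset$, and $X_1\times X_2$ is not $\Delta$-Baire.

This product is Baire, and it is weakly $\Delta$-Baire by Theorem 2. By [3, Theorem 3], it does not belong to $\mathcal P_b$.

A product of Tychonoff pseudocompact spaces is *weakly pseudocompact*: it meets every nonempty $G_\delta$-subset of some compactification. This property alone does not suffice.

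**Example 2.** *There is a weakly pseudocompact paratopological group that is not topological.*

Let $G$ be the ultrapower of the ordered group $\mathbb Q$ by a free ultrafilter on $\omega$, with the intervals $[a,b)$ as a base. Addition is continuous and inversion is not. The intervals generate a Boolean algebra of clopen sets, whose Stone space is a compactification of $G$. The members of this algebra are definable with parameters, and the ultrapower is countably saturated. So every countable centered family of them has a common point in $G$. Hence $G$ meets every nonempty $G_\delta$-subset of the Stone space. For weak pseudocompactness of generalized ordered spaces in general, see [17].

**Example 3.** *In Theorems 2 and 3, $\mathcal P_b$ cannot be replaced by the class of $\Delta$-Baire spaces, even for two factors.*

Van Mill and Pol [18] constructed Baire normed spaces $E,F$ such that $E\times F$ is not Baire, and hence is meager. Let $M$ be the completion of $E$. Let $L$ be the compact double arrow space, containing a dense copy $S$ of the Sorgenfrey line. Put
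$$X=(M\times S)\cup(E\times L)\subset M\times L.$$
The subspace $E\times L$ is a Baire $p$-space, so it is $\Delta$-Baire by [3]. It is dense in $X$, and restricting semineighborhoods to it shows that $X$ is $\Delta$-Baire. The Baire metrizable space $F$ is also $\Delta$-Baire.

The group $G=M\times S\times F$ is paratopological and not topological. It is Baire, since $F$ is Baire and $\alpha$ can force a nonempty intersection in the Banach–Mazur game on $M\times S$. It is dense in $X\times F$, and its complement lies in the meager set $E\times L\times F$. Thus $G$ is a thick Baire subspace of $X\times F$. By Theorem 1, it is not weakly $\Delta$-Baire.

In Example 3 the group is a proper subspace of the product. We do not know whether a Baire paratopological group homeomorphic to a full product of $\Delta$-Baire spaces must be topological.
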